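\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mmod}[1]{\,\,({\rm{mod}}\,\,#1)}
\def\le{\leqslant} \def\ge{\geqslant}
\def\eps{\varepsilon}
\def\d{{\,{\rm d}}}
\def\gra{{\mathfrak a}}\def\grb{{\mathfrak b}}\def\grc{{\mathfrak c}}
\def\grd{{\mathfrak d}}\def\grS{{\mathfrak S}}

\begin{document}
\title[Smooth denominators]{Diophantine approximation with smooth denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that whenever $\alpha$ is irrational and $\theta<9/25$, the inequality $\|\alpha n\|<n^{-\theta}$ has infinitely many solutions in natural numbers $n$ whose prime factors are bounded by a fixed power of $\log n$. This improves the exponent $6/17$ of Nath and Rahaman, and rests on a new estimate for sums of Kloosterman fractions whose numerators range over an arbitrary sparse set.
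\end{abstract}

\maketitle

\section{Introduction}
For each irrational number $\alpha$, Dirichlet's theorem supplies infinitely many natural numbers $n$ with $\|\alpha n\|<1/n$, where $\|\cdot\|$ is the distance to the nearest integer. Much less is known once $n$ is confined to a multiplicatively defined set, and the classical treatment of bilinear exponential sums stops at $\|\alpha n\|<n^{\eps-1/3}$. Matom\"aki \cite{Mat} reached this exponent for the primes, following work of Heath-Brown and Jia \cite{HBJ}. For smooth numbers it has recently been passed. The purpose of this paper is to enlarge the admissible exponent for smooth numbers by combining their flexible factorisation with the spectral theory of Kloosterman sums.

We write $P^+(n)$ for the largest prime factor of $n$, with $P^+(1)=1$, and call $n$ $y$-smooth when $P^+(n)\le y$. Our principal conclusion is proved in \S6.

\begin{theorem}\label{theorem1.1}
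Let $\theta$ be a real number with $0<\theta<9/25$. Then there is a number $K=K(\theta)$ such that, for every irrational number $\alpha$, infinitely many natural numbers $n$ satisfy
\[
\|\alpha n\|<n^{-\theta}\quad \text{and}\quad P^+(n)\le (\log n)^K.
\]
\end{theorem}

The first result of this kind is due to Yau \cite{Yau}, who obtained every exponent $\theta<1/3$ for $n^\eps$-smooth numbers. Baker \cite{Bak} admitted $(\log n)^K$-smooth numbers for $K>2$, with $\theta<1/3-2/(3K)$. Nath and Rahaman \cite{NR} then adapted the dispersion arguments of Heath-Brown and Jia \cite{HBJ} and Irving \cite{Irv}, and proved the conclusion of Theorem \ref{theorem1.1} for $\theta<6/17=0.3529\ldots$. As far as we are aware, this was the largest exponent known, even for $n^\eps$-smooth numbers. We replace it by $9/25=0.36$. One expects that every $\theta<1$ is admissible, and that conjecture remains open. We also fall short of the exponent $2/5$, which is identified in \cite{NR} as the limit of the method used there.

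Theorem \ref{theorem1.1} follows from a finite statement, in which nearly the expected number of solutions is obtained.

\begin{theorem}\label{theorem1.2}
Let $\theta$ and $\delta$ be real numbers with $1/3<\theta<9/25$ and $\delta>0$. Then there are numbers $K$ and $q_0$ with the following property. Suppose that $\alpha\in \mathbb R$, $a\in \mathbb Z$ and $q\in \mathbb N$ satisfy
\begin{equation}\label{1.1}
(a,q)=1,\quad q\ge q_0\quad \text{and}\quad |\alpha-a/q|\le q^{-2},
\end{equation}
and put $X=q^{2/(1+\theta)}$. Then at least $X^{1-\theta-\delta}$ integers $n\in [X/2,8X]$ satisfy
\[
\|\alpha n\|\le X^{-\theta}\quad \text{and}\quad P^+(n)\le (\log X)^K.
\]
\end{theorem}

We describe next the obstacle that arises when $\theta>1/3$. Put $e(z)={\rm e}^{2\pi {\rm i}z}$, and in a fraction $\overline u/v$ let $\overline u$ denote an inverse of $u$ modulo $v$. The dispersion method leads to sums of $e(l\overline u/v)$, where $u$ and $v$ have size $N\approx X^\theta$, and $l$ runs over a set of $L\approx X^{3\theta-1}$ integers of size up to about $N^2$. One must save a little more than the factor $L$. If this can be done for $L\le N^\sigma$, then the exponents $\theta<1/(3-\sigma)$ become accessible. In \S4 we prove the following estimate for such sums.

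\begin{theorem}\label{theorem1.3}
Let $L$, $S$, $N$ and $\Delta$ be real numbers with $1\le L\le S\le N$ and $\Delta\ge 1$. Let $\mathscr L$ be a set of at most $L$ non-zero integers in $[-\Delta N^2,\Delta N^2]$. Suppose that $\gra_l$, $\grb_u$, $\grc_r$ and $\grd_s$ are complex numbers of modulus at most $1$, with $\grd_s=0$ unless $s$ is squarefree, and put
\[
\mathscr K=\sum_{l\in \mathscr L}\ \sum_{N/S<r\le 2N/S}\ \sum_{S<s\le 2S}\ \sum_{\substack{1\le u\le \Delta N\\ (u,rs)=1}}\gra_l\grb_u\grc_r\grd_s\, e\Bigl( \frac{l\overline u}{rs}\Bigr) .
\]
Then
\[
\mathscr K\ll \Delta^{1+\eps}N^{2+\eps}\bigl( (L/S)^{1/2}+L^{7/8}S^{13/16}N^{-3/8}\bigr) .
\]
\end{theorem}

With $S$ slightly larger than $L$, this theorem gives the required saving for every $\sigma<2/9$. For comparison, suppose that the numerators $l$ are treated one at a time. For general coefficients, Duke, Friedlander and Iwaniec \cite{DFI} save $N^{1/48}$, and Bettin and Chandee \cite{BC} save $N^{1/20}$. The recent work of Pascadi \cite{Pas} on bilinear forms of this kind saves $N^{1/12}$. Nath and Rahaman \cite[Theorem 3]{NR} save $N^{1/6}$ when one variable is smooth, by factorising that variable and applying Cauchy's inequality and Weil's bound. The trilinear estimates of \cite{BC} and \cite{Pas} profit from an average of the numerator over a full interval, which is not available here.

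We follow \cite{NR} in factorising a smooth variable, but use the average over $l$ twice. First, it is kept inside Cauchy's inequality, where it thins out the diagonal. This arrangement is familiar from the work of Bombieri, Friedlander and Iwaniec \cite{BFI}. Second, we treat the off-diagonal terms by the methods of Deshouillers and Iwaniec \cite{DI}. One argument of the resulting Kloosterman sums is far too large for the spectral large sieve. The usual remedy, as in the work of Assing, Blomer and Li \cite{ABL}, is to apply multiplicativity together with a pointwise bound for Hecke eigenvalues. In our situation about $L^2$ such arguments occur at each level, and it is more efficient to use the eighth moment of the eigenvalues. We assemble the spectral tools in \S2 and derive the corresponding moment estimate in \S3. The dispersion argument is given in full in \S5.

Any statement containing $\eps$ is asserted for each $\eps>0$, and the value of $\eps$ may change from line to line. Implicit constants may depend on $\eps$, $\theta$, $\delta$, $K$, and on the order of any derivative or decay estimate in use. We write $\tau(n)$ for the divisor function, $\widehat f(\xi)=\int_{\mathbb R}f(x)e(-\xi x)\d x$ for the Fourier transform, and
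\[
S(m,n;c)=\sum_{\substack{x=1\\ (x,c)=1}}^c e\Bigl( \frac{mx+n\overline x}{c}\Bigr)
\]
for the Kloosterman sum. Finally, we fix three smooth functions $\Phi,\Psi,w:\mathbb R\to [0,1]$. The function $\Phi$ is supported in $[1/2,4]$ and equals $1$ on $[1,2]$. The function $\Psi$ is supported in $[-2,2]$ and equals $1$ on $[0,1]$. The function $w$ is supported in $[-1,1]$ and has $\widehat w(0)=1$.

\section{Auxiliary spectral estimates}
In this section we record what is needed about the spectrum of $\Gamma_0(Q)$, where $Q$ is squarefree. All implicit constants are independent of $Q$.

Let $\grS$ be the family consisting of an orthonormal basis of holomorphic cusp forms of each even weight $k\ge 2$, an orthonormal basis of Maass cusp forms, and the Eisenstein series attached to the cusps at the points $1/2+{\rm i}t$ $(t\in \mathbb R)$. We equip $\grS$ with the measure ${\rm d}f$ which is counting measure on the cusp forms and ${\rm d}t$ on each line of Eisenstein series. We attach to $f\in \grS$ a parameter $t_f$ and normalised Fourier coefficients $\rho_f(n)$ $(n\in \mathbb N)$ at infinity, as follows.
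\begin{itemize}
\item[(i)] When $f(z)=\sum_n\psi(n)e(nz)$ is holomorphic of weight $k$, we put $t_f=k$ and $\rho_f(n)=\psi(n)\bigl( (k-1)!\,(4\pi n)^{1-k}\bigr)^{1/2}$.
\item[(ii)] When $f(x+{\rm i}y)=\sqrt y\sum_{n\ne 0}\psi(n)K_{{\rm i}t}(2\pi |n|y)e(nx)$ is a Maass form, we put $t_f=t$ and $\rho_f(n)=\psi(n)(\cosh \pi t)^{-1/2}$.
\item[(iii)] When $f$ is an Eisenstein series whose non-constant terms are written as in (ii), we put $t_f=t$ and $\rho_f(n)=\tfrac12 \psi(n)\pi^{-1/2-{\rm i}t}\Gamma(1/2+{\rm i}t)$.
\end{itemize}
These are the normalisations of \cite[Theorem 2]{DI}.

By newform theory, the bases may be chosen so that each cusp form in $\grS$ is a linear combination of the forms $f^*(dz)$ with $d\mid Q$, for a single newform $f^*$. In particular, each Maass form in $\grS$ is even or odd. Since $Q$ is squarefree, each Eisenstein series is likewise a linear combination of the series $E(dz,1/2+{\rm i}t)$ with $d\mid Q$, where $E$ is the Eisenstein series of level one (see \cite[\S3]{CI}). In every case, therefore,
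\begin{equation}\label{2.1}
\rho_f(n)=\sum_{d\mid (n,Q)}\xi_f(d)\lambda_f(n/d)
\end{equation}
for certain complex numbers $\xi_f(d)$. Here $\lambda_f(n)$ is the normalised Hecke eigenvalue of $f^*$ in the cuspidal case, and is $\sum_{ab=n}(a/b)^{{\rm i}t_f}$ otherwise. One has
\[
\sum_{n=1}^\infty \lambda_f(n)n^{-s}=\prod_p(1-\alpha_pp^{-s})^{-1}(1-\beta_pp^{-s})^{-1},
\]
and the theorems of Deligne \cite{Del} and of Kim and Sarnak \cite[Appendix 2]{Kim} give
\begin{equation}\label{2.2}
|\alpha_p|,\,|\beta_p|\le p^{7/64}\quad \text{and}\quad |{\rm Im}\, t_f|\le 7/64.
\end{equation}
Unless $f$ is a Maass form, one has $|\lambda_f(n)|\le \tau(n)$.

Our first two lemmata are the Kuznetsov formula and the spectral large sieve.

\begin{lemma}\label{lemma2.1}
Let $Y>0$, and let $\varphi$ be a smooth function supported on $x\asymp Y$, with $x^j\varphi^{(j)}(x)\ll 1$ for each $j\ge 0$. Then for each choice of sign there is a function $\varphi^\pm$ on $\grS$ such that, for all $m,n\in \mathbb N$, one has
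\[
\sum_{c\equiv 0\mmod{Q}}\frac{S(m,\pm n;c)}{c}\varphi\Bigl( \frac{4\pi \sqrt{mn}}{c}\Bigr) =\int_\grS \overline{\rho_f(m)}\rho_f(n)\varphi^\pm(f)\d f.
\]
Moreover,
\[
\varphi^\pm(f)\ll (1+Y^{-1/4})(1+Y)^3(1+|t_f|)^{-5/2}.
\]
\end{lemma}

\begin{proof}
The identity is \cite[Theorem 1]{DI}, with both cusps at infinity. The parity of $f$ has been absorbed into the Bessel transform $\varphi^-(f)$. By \cite[Lemma 7.1]{DI}, the transforms are $O\bigl( (1+Y)|t_f|^{-5/2}\bigr)$ when $|t_f|$ exceeds a suitable constant multiple of $1+Y$, and in all cases they are
\[
O\bigl( (1+|\log Y|)(1+Y^{-2|{\rm Im}\, t_f|})\bigr) .
\]
The stated bound follows from \eqref{2.2}, because $7/32<1/4$.
\end{proof}

\begin{lemma}\label{lemma2.2}
When $T\ge 1$, $J\ge 1$ and $a_n\in \mathbb C$, one has
\[
\int_{|t_f|\le T}\biggl| \sum_{1\le n\le J}a_n\rho_f(n)\biggr|^2\d f\ll J^\eps (T^2+J/Q)\sum_{1\le n\le J}|a_n|^2.
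\]
\end{lemma}

\begin{proof}
Divide the sum into dyadic ranges and apply \cite[Theorem 2]{DI}.
\end{proof}

The next lemma replaces the large sieve for the long variable. The bound for the eighth moment of Hecke eigenvalues on which it depends is a known consequence of the automorphy of the symmetric fourth power. We include the deduction, since uniformity in $f$ is essential.

\begin{lemma}\label{lemma2.3}
When $f\in \grS$ and $Z\ge 1$, one has
\[
\biggl( \sum_{1\le n\le Z}|\rho_f(n)|^8\biggr)^{1/8}\ll \bigl( ZQ(1+|t_f|)\bigr)^\eps Z^{1/8}\sum_{b\mid Q}|\rho_f(b)|.
\]
\end{lemma}

\begin{proof}
Write $\mathscr Q=Q(2+|t_f|)$. We first confirm that
\begin{equation}\label{2.3}
\sum_{1\le n\le Z}|\lambda_f(n)|^8\ll Z^{1+\eps}\mathscr Q^\eps .
\end{equation}
Only Maass forms require attention. Put $A_p=\max \{ 1,|\alpha_p|,|\beta_p|\}$ and $\sigma=1+\eps$. Then $|\lambda_f(p^j)|\le (j+1)A_p^j$, and \eqref{2.2} shows that $A_p^8/p\le 2^{-1/8}$. Hence there is an absolute constant $c_0$ for which
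\begin{equation}\label{2.4}
\sum_{n=1}^\infty |\lambda_f(n)|^8n^{-\sigma}\le \exp \biggl( c_0\sum_pA_p^8p^{-\sigma}\biggr) .
\end{equation}
If $A_p>1$, then $f^*$ is unramified at $p$, the number $\alpha_p$ is real, and $\beta_p=1/\alpha_p$. In this case
\[
A_p^4\le \alpha_p^4+\alpha_p^2+1+\alpha_p^{-2}+\alpha_p^{-4},
\]
and the right hand side is the $p$-th coefficient of the symmetric fourth power of $f^*$. By Kim \cite{Kim} and Kim and Shahidi \cite{KS}, this symmetric power is an isobaric sum of at most five unitary cuspidal representations $\Pi$. Their analytic conductors are bounded by a fixed power of $\mathscr Q$. The Dirichlet series $\log L(s,\Pi\times \widetilde \Pi)$ has non-negative coefficients, the coefficient at an unramified prime $p$ being $|\lambda_\Pi(p)|^2$. Thus
\[
\sum_pA_p^8p^{-\sigma}\le \log \zeta(\sigma)+5\sum_\Pi \log L(\sigma,\Pi\times \widetilde \Pi).
\]
By the theorem of Li \cite{Li} on Rankin--Selberg $L$-functions at the edge of the critical strip, one has $L(\sigma,\Pi\times \widetilde \Pi)\ll \mathscr Q^{\eps'}$ for each fixed $\sigma>1$ and $\eps'>0$. The series in \eqref{2.4} is therefore $O(\mathscr Q^\eps)$, and \eqref{2.3} follows.

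Let $\mu_f$ be the Dirichlet inverse of $\lambda_f$. By \eqref{2.2} one has $|\mu_f(n)|\le \tau(n)n^{7/64}$. Inverting \eqref{2.1}, we find for $d\mid Q$ that
\[
|\xi_f(d)|=\biggl| \sum_{b\mid d}\rho_f(b)\mu_f(d/b)\biggr| \le \tau(Q)d^{7/64}\sum_{b\mid Q}|\rho_f(b)|.
\]
By \eqref{2.1}, \eqref{2.3} and Minkowski's inequality, the quantity to be estimated is
\[
\ll (Z\mathscr Q)^\eps \sum_{d\mid Q}|\xi_f(d)|(Z/d)^{1/8}.
\]
Since $7/64<1/8$, the lemma follows.
\end{proof}

\section{An eighth moment estimate}
We now examine the sums that will remain after Cauchy's inequality has removed the unknown coefficients. Let $Q$ be squarefree, let $U$ and $V$ be real numbers with
\begin{equation}\label{3.1}
U\ge 1\quad \text{and}\quad Q\le V\le QU,
\end{equation}
and for $\nu\in \mathbb Z$ define
\begin{equation}\label{3.2}
T(\nu)=T(\nu;Q,U,V)=\sum_{c\equiv 0\mmod{Q}}\Phi(c/V)\sum_{\substack{u\in \mathbb Z\\ (u,c)=1}}\Psi(u/U)e(\nu \overline u/c).
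\end{equation}

\begin{lemma}\label{lemma3.1}
For $\nu\ne 0$ there is a decomposition $T(\nu)=T_0(\nu)+T_1(\nu)$ in which
\[
T_0(\nu)\ll U|\nu|^\eps \quad \text{and}\quad \sum_{0<|\nu|\le 2UV}|T_1(\nu)|^8\ll (UV)^{5+\eps}.
\]
\end{lemma}

\begin{proof}
Poisson summation in the residue classes modulo $c$ gives
\[
T(\nu)=U\sum_{h\in \mathbb Z}\ \sum_{c\equiv 0\mmod{Q}}\Phi(c/V)\widehat \Psi(hU/c)\frac{S(h,\nu;c)}{c}.
\]
Let $T_0(\nu)$ be the term with $h=0$, and $T_1(\nu)$ the remainder. The Ramanujan sum satisfies $|S(0,\nu;Qr)|\le (\nu,Qr)\le Q(\nu,r)$, and so
\[
T_0(\nu)\ll U\sum_{V/(2Q)\le r\le 4V/Q}\frac{(\nu,r)}{r}\ll U\tau(|\nu|).
\]

In estimating $T_1(\nu)$ we may fix the signs of $h$ and $\nu$, and then replace both variables by their absolute values. The Kloosterman sum becomes $S(h,\pm \nu;c)$. Choose a smooth function $\omega$, supported in $[1/2,2]$, with $\sum_J\omega(h/J)=1$ for $h\ge 1$, where $J$ runs over $1,2,4,\ldots$. Let $T_J(\nu)$ be the sum that results when the factor $\omega(h/J)$ is inserted. We restrict $\nu$ to a range $Z\le \nu<2Z$ with $1\le Z\le 2UV$, and write
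\[
\kappa=1+JU/V\quad \text{and}\quad Y=(JZ)^{1/2}/V.
\]
By \eqref{3.1}, one has
\begin{equation}\label{3.3}
J\le \kappa V/U,\quad J/Q\le \kappa \quad \text{and}\quad Y^2\le 2\kappa .
\end{equation}

To separate the variables, consider the function of the positive real variables $h$ and $x$ defined by
\[
F_\nu(h,x)=\omega(h/J)\Phi(c/V)\widehat \Psi(\pm hU/c),\quad \text{where}\quad c=4\pi \sqrt{h\nu}/x.
\]
It is supported on $h\asymp J$ and $x\asymp Y$. Since $\widehat \Psi$ is a Schwartz function, one has
\[
\Bigl( h\frac{\partial}{\partial h}\Bigr)^i\Bigl( x\frac{\partial}{\partial x}\Bigr)^jF_\nu(h,x)\ll \kappa^{-10}\quad (i,j\ge 0).
\]
Mellin inversion in $h$ therefore shows that
\[
F_\nu(h,x)=\kappa^{-10}\int_{\mathbb R}\varphi_{\nu,z}(x)h^{{\rm i}z}\frac{{\rm d}z}{1+z^2},
\]
where the functions $\varphi_{\nu,z}$ satisfy the hypotheses of Lemma \ref{lemma2.1} uniformly in $\nu$ and $z$. Put
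\[
B_f(z)=\sum_{J/2\le h\le 2J}h^{-{\rm i}z}\rho_f(h).
\]
Then Lemma \ref{lemma2.1} and \eqref{3.3} yield
\[
T_J(\nu)\ll U\kappa^{-8}(1+Y^{-1/4})\int_{\mathbb R}\int_\grS \frac{|B_f(z)\rho_f(\nu)|}{(1+|t_f|)^{5/2}}\d f\,\frac{{\rm d}z}{1+z^2}.
\]
The right hand side depends on $\nu$ only through $\rho_f(\nu)$. By Minkowski's inequality and Lemma \ref{lemma2.3}, it follows that
\begin{equation}\label{3.4}
\biggl( \sum_{Z\le \nu<2Z}|T_J(\nu)|^8\biggr)^{1/8}\ll (UV)^\eps U\kappa^{-8}(1+Y^{-1/4})Z^{1/8}\max_{b\mid Q}\, \sup_{z\in \mathbb R}I(b,z),
\end{equation}
where
\[
I(b,z)=\int_\grS \frac{|B_f(z)\rho_f(b)|}{(1+|t_f|)^{9/4}}\d f.
\]

We apply Schwarz's inequality, and then Lemma \ref{lemma2.2} to each factor. Since $b\le Q$ and $J/Q\le \kappa$, this shows for $T\ge 1$ that
\[
\int_{|t_f|\le T}|B_f(z)\rho_f(b)|\d f\ll (JQ)^\eps T^2(\kappa J)^{1/2}.
\]
A dyadic summation over $T$ gives $I(b,z)\ll (JQ)^\eps (\kappa J)^{1/2}$. Also, by \eqref{3.3} and the bound $Z\le 2UV$, one has
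\[
UJ^{1/2}Z^{1/8}(1+Y^{-1/4})=U\bigl( J^{1/2}Z^{1/8}+J^{3/8}V^{1/4}\bigr) \ll \kappa^{1/2}(UV)^{5/8}.
\]
The right hand side of \eqref{3.4} is thus $O(\kappa^{-6}(UV)^{5/8+\eps})$. Summation over the dyadic values of $J$ and $Z$, and over the signs, costs only a factor $(UV)^\eps$. This proves the lemma.
\end{proof}

\section{Kloosterman fractions with sparse numerators}
With Lemma \ref{lemma3.1} available, the proof of Theorem \ref{theorem1.3} requires only Cauchy's inequality and two elementary counts. No structure of the set $\mathscr L$ is used.

\begin{proof}[The proof of Theorem \ref{theorem1.3}]
Put $U=\Delta N$ and $R=N/S$. We apply Cauchy's inequality to the sums over $u$ and $r$, leaving both $l$ and $s$ inside. Thus
\[
|\mathscr K|^2\ll UR\sum_r\Phi(r/R)\sum_{(u,r)=1}\Psi(u/U)\biggl| \sum_{l\in \mathscr L}\sum_{\substack{S<s\le 2S\\ (s,u)=1}}\gra_l\grd_se\Bigl( \frac{l\overline u}{rs}\Bigr) \biggr|^2.
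\]
On opening the square, we meet pairs $\mathbf s=(s_1,s_2)$ of squarefree integers in $(S,2S]$. Given such a pair, let $Q$ be the least common multiple of $s_1$ and $s_2$. Then $Q$ is squarefree and $Q\le 4S^2$. The conditions on $u$ combine to give $(u,rQ)=1$, and one has
\[
e\Bigl( \frac{l_1\overline u}{rs_1}-\frac{l_2\overline u}{rs_2}\Bigr) =e\Bigl( \frac{\nu \overline u}{rQ}\Bigr) ,\quad \text{where}\quad \nu=\frac{l_1Q}{s_1}-\frac{l_2Q}{s_2}.
\]
Let $A_{\mathbf s}(\nu)$ be the number of pairs $(l_1,l_2)\in \mathscr L^2$ that give rise to a given integer $\nu$. In the notation of \eqref{3.2}, we have shown that
\begin{equation}\label{4.1}
|\mathscr K|^2\ll UR\sum_{\mathbf s}\sum_\nu A_{\mathbf s}(\nu)|T(\nu;Q,U,RQ)|.
\end{equation}
Since $1\le R\le U$, the conditions \eqref{3.1} hold with $V=RQ$. Furthermore, $A_{\mathbf s}(\nu)$ vanishes unless $|\nu|\le 2\Delta N^2Q/S=2UV$.

When $\nu=0$ one has $l_1s_2=l_2s_1\ne 0$. A choice of $l_1$ and $s_2$ leaves $O(U^\eps)$ choices for $l_2$ and $s_1$. Since $T(0)\ll UR$, the terms with $\nu=0$ contribute
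\begin{equation}\label{4.2}
\ll U^\eps (UR)^2LS=U^\eps \Delta^2N^4L/S
\end{equation}
to the right hand side of \eqref{4.1}.

For the other terms we use the decomposition of Lemma \ref{lemma3.1}. As $\sum_\nu A_{\mathbf s}(\nu)\le L^2$, the terms $T_0(\nu)$ contribute
\begin{equation}\label{4.3}
\ll U^{2+\eps}RS^2L^2=U^\eps \Delta^2N^3SL^2.
\end{equation}
By H\"older's inequality and the bound $UV\le 4\Delta N^2S$, meanwhile,
\begin{align*}
\sum_{\nu\ne 0}A_{\mathbf s}(\nu)|T_1(\nu)|&\le \biggl( \sum_\nu A_{\mathbf s}(\nu)\biggr)^{3/4}\biggl( \sum_\nu A_{\mathbf s}(\nu)^2\biggr)^{1/8}\biggl( \sum_{0<|\nu|\le 2UV}|T_1(\nu)|^8\biggr)^{1/8}\\
&\ll U^\eps L^{3/2}(\Delta N^2S)^{5/8}\biggl( \sum_\nu A_{\mathbf s}(\nu)^2\biggr)^{1/8}.
\end{align*}
The sum of $A_{\mathbf s}(\nu)^2$ over $\mathbf s$ and $\nu$ counts the solutions of
\[
(l_1-l_3)s_2=(l_2-l_4)s_1\quad (l_i\in \mathscr L).
\]
There are $O(L^2S^2)$ solutions in which both sides vanish. For the others, a choice of $l_1$, $l_3$, $l_4$ and $s_2$ leaves $O(U^\eps)$ choices for $s_1$ and $l_2$, so that there are $O(U^\eps L^3S)$ of these. Since $L\le S$, a further application of H\"older's inequality gives
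\[
\sum_{\mathbf s}\biggl( \sum_\nu A_{\mathbf s}(\nu)^2\biggr)^{1/8}\ll U^\eps (S^2)^{7/8}(L^2S^2)^{1/8}=U^\eps S^2L^{1/4}.
\]
The terms $T_1(\nu)$ therefore contribute
\begin{equation}\label{4.4}
\ll U^{1+\eps}RS^2L^{7/4}(\Delta N^2S)^{5/8}\ll U^\eps \Delta^2N^{13/4}S^{13/8}L^{7/4}
\end{equation}
to \eqref{4.1}. The last expression dominates \eqref{4.3}, and the theorem follows from \eqref{4.2} and \eqref{4.4} on taking square roots.
\end{proof}

\section{A variance estimate}
We turn to the dispersion argument. The passage from a variance to Kloosterman fractions is in substance that of \cite{Irv} and \cite{NR}, but we arrange it so that the sum over the numerators is preserved.

Throughout this section we suppose that $1/3<\theta<9/25$, and that \eqref{1.1} holds with $q_0$ large. We put $\eta=(9-25\theta)/200$ and
\[
X=q^{2/(1+\theta)},\quad H=X^\theta,\quad E=X^\eta,\quad N=HE,\quad M=X/N.
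\]
We also write
\[
\Lambda=HN/M=X^{3\theta-1}E^2,\quad L=E^3\Lambda \quad \text{and}\quad S_0=E^8L.
\]
Since $q^2=HMN$, one has
\begin{equation}\label{5.1}
q/M=HN/q=\Lambda^{1/2}>1.
\end{equation}
Our choice of $\eta$ ensures that $ES_0=X^{3\theta-1+14\eta}\le X^{2/25}$, and that
\begin{equation}\label{5.2}
E^4L^{7/8}(ES_0)^{13/16}N^{-3/8}\le E^{20}X^{-3(9-25\theta)/16}\le 1.
\end{equation}
It is the last inequality that dictates the exponent $9/25$.

We use the hypothesis \eqref{1.1} only through the following standard lemma.

\begin{lemma}\label{lemma5.1}
When $1\le |n|\le q/2$, one has $\|\alpha n\|\ge 1/(2q)$. Moreover, for all positive numbers $Z$ and $\beta$, the number of integers $n$ with $|n|\le Z$ and $\|\alpha n\|\le \beta$ is $O\bigl( (1+Z/q)(1+q\beta)\bigr)$.
\end{lemma}

\begin{proof}
For the first claim, note that $\|\alpha n\|\ge \|an/q\|-|n|/q^2\ge 1/(2q)$. It follows that as $n$ runs over an interval of length $q/2$, the points $\alpha n$ are spaced at least $1/(2q)$ apart modulo $1$. This gives the second claim.
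\end{proof}

Let $y$ be a real number with $2\le y\le E$, and let $\chi$ be the indicator function of the squarefree $y$-smooth numbers. Define
\[
b_n=\chi(n)\Phi(n/N)\quad \text{and}\quad B=\sum_nb_n.
\]
We detect small fractional parts by means of the function
\[
W(\beta)=H\sum_{j\in \mathbb Z}w\bigl( H(\beta-j)\bigr) =\sum_{h\in \mathbb Z}\widehat w(h/H)e(h\beta).
\]
It has mean value $1$, satisfies $0\le W(\beta)\le H$, and vanishes when $\|\beta\|>1/H$.

\begin{lemma}\label{lemma5.2}
One has
\[
\sum_m\Phi(m/M)\biggl( \sum_nb_nW(\alpha mn)-B\biggr)^2\ll X^\eps MN^2E^{-1}.
\]
\end{lemma}

\begin{proof}
Put $F(l)=\sum_m\Phi(m/M)e(\alpha lm)$. By Poisson summation, for each $A>0$ one has
\begin{equation}\label{5.3}
F(l)\ll M(1+M\|\alpha l\|)^{-A}.
\end{equation}
Let $\mathscr B$ be the set of non-zero integers $l$ with $|l|\le HNE$ and $\|\alpha l\|\le E/M$. By Lemma \ref{lemma5.1} and \eqref{5.1}, this set has $O(E^2\Lambda)$ elements, and hence at most $L$.

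The sum to be estimated is $\Sigma_2-2B\Sigma_1+B^2F(0)$, where
\[
\Sigma_j=\sum_m\Phi(m/M)\biggl( \sum_nb_nW(\alpha mn)\biggr)^j\quad (j=1,2).
\]
The Fourier expansion of $W$ gives
\[
\Sigma_1=BF(0)+\sum_nb_n\sum_{h\ne 0}\widehat w(h/H)F(hn).
\]
By \eqref{5.3} and the rapid decay of $\widehat w$, the terms with $hn\notin \mathscr B$ contribute $O(1)$. A divisor estimate shows that the others contribute $O(X^\eps ML)$. Since $B\ll N$ and $L\le N/E$, it remains only to prove that
\begin{equation}\label{5.4}
\Sigma_2=B^2F(0)+O(X^\eps MN^2E^{-1}).
\end{equation}

We open the square in $\Sigma_2$, and write the two values of $n$ as $du$ and $dv$ with $(u,v)=1$. Thus
\begin{equation}\label{5.5}
\Sigma_2=\sum_d\sum_{(u,v)=1}b_{du}b_{dv}\sum_m\Phi(m/M)G(\alpha dm),
\end{equation}
where $N/(2d)\le u,v\le 4N/d$, and
\[
G(\beta)=W(\beta u)W(\beta v)=H^2\sum_{i,j\in \mathbb Z}w\bigl( H(\beta u-i)\bigr) w\bigl( H(\beta v-j)\bigr) .
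\]
We classify the pairs $(i,j)$ by the value of $k=ju-iv$. Let $G_0$ be the part of $G$ with $k=0$, and $G_1$ the part with $k\ne 0$. Both have period $1$.

When $k=0$, the pair $(i,j)$ is an integral multiple of $(u,v)$. Hence $0\le G_0(\beta)\le H^2$, and $G_0(\beta)=0$ unless $\|\beta\|\le 1/(Hv)\le 2d/(HN)$. Consider the terms of \eqref{5.5} with $D<d\le 2D$. For $G_0$ to contribute, the integer $dm$ must satisfy
\[
1\le dm\le 8MD\quad \text{and}\quad \|\alpha dm\|\le 4D/(HN).
\]
By Lemma \ref{lemma5.1} and \eqref{5.1}, this is impossible when $D<\Lambda^{1/2}/16$. For larger $D$ there are $O(D^2/\Lambda)$ possible values of $dm$, and hence $O(X^\eps D^2/\Lambda)$ pairs $(d,m)$. For each of these there are $O(N^2/D^2)$ pairs $(u,v)$. Summing over dyadic values of $D$, we find that $G_0$ contributes
\begin{equation}\label{5.6}
\ll X^\eps H^2N^2/\Lambda=X^\eps MN^2E^{-1}
\end{equation}
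to $\Sigma_2$.

Next we develop $G_1$ in a Fourier series. For a given $k$, the pairs $(i,j)$ correspond to the integers $j\equiv k\overline u\mmod{v}$. If $\beta=j/v+\xi$, then $\beta v-j=v\xi$ and $\beta u-i=u\xi+k/v$. On writing
\[
w_k(\xi)=w(Hv\xi)w(Hu\xi+Hk/v),
\]
we therefore have
\[
G_1(\beta)=H^2\sum_{k\ne 0}\sum_{t\in \mathbb Z}w_k(\beta-k\overline u/v-t)=\sum_{l\in \mathbb Z}g(l)e(l\beta),
\]
where
\begin{equation}\label{5.7}
g(l)=H^2\sum_{k\ne 0}\widehat w_k(l)e(-kl\overline u/v).
\end{equation}
Notice that $w_k(\xi)=0$ unless $|\xi|\le 1/(Hv)$ and $|k|\le (u+v)/H$, in which case
\begin{equation}\label{5.8}
|\xi|\le 2d/(HN)\quad \text{and}\quad |k|\le 8E/d.
\end{equation}
The contribution of $G_1$ to \eqref{5.5} is
\begin{equation}\label{5.9}
\sum_d\sum_{(u,v)=1}b_{du}b_{dv}\sum_{l\in \mathbb Z}g(l)F(dl).
\end{equation}

The main term comes from $l=0$. One has
\[
\int_0^1G(\beta)\d \beta=\sum_{t\in \mathbb Z}\widehat w(tv/H)\widehat w(-tu/H)=1+O(H/v),
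\]
while the integral of $G_0$ over $[0,1]$ is $O(H/v)$. Thus $g(0)=1+O(d/E)$, and the terms of \eqref{5.9} with $l=0$ sum to
\begin{equation}\label{5.10}
B^2F(0)+O\biggl( M\sum_{d\le 4N}\frac{N^2}{d^2}\cdot \frac dE\biggr) =B^2F(0)+O(X^\eps MN^2E^{-1}).
\end{equation}

Let $\mathscr E$ denote the sum of the terms of \eqref{5.9} with $l\ne 0$. By \eqref{5.8}, only values $d\le 8E$ occur. Repeated partial integration shows that
\[
\widehat w_k(l)\ll \bigl( 1+|dl|/(HN)\bigr)^{-A}.
\]
In view of \eqref{5.3}, we may therefore restrict $l$ by the condition $dl\in \mathscr B$, with a total error $O(1)$. Having done so, we insert \eqref{5.7} and write $\widehat w_k(l)$ as an integral. This gives
\begin{equation}\label{5.11}
\mathscr E=H^2\sum_{d\le 8E}\ \sum_{0<|k|\le 8E/d}\ \int_{|\xi|\le 2d/(HN)}\mathscr E(d,k,\xi)\d \xi+O(1),
\end{equation}
where
\[
\mathscr E(d,k,\xi)=\sum_{\substack{l\in \mathbb Z\\ dl\in \mathscr B}}F(dl)e(-l\xi)\sum_{(u,v)=1}\chi(du)\chi(dv)\,\Omega\Bigl( \frac{du}{N},\frac{dv}{N}\Bigr) e\Bigl( -\frac{kl\overline u}{v}\Bigr)
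\]
and
\[
\Omega(x_1,x_2)=\Phi(x_1)\Phi(x_2)\,w\Bigl( \frac{HN\xi}{d}x_2\Bigr) w\Bigl( \frac{HN\xi}{d}x_1+\frac{dk}{Ex_2}\Bigr) .
\]
By \eqref{5.8}, each partial derivative of $\Omega$ is bounded uniformly in $d$, $k$ and $\xi$.

We now factorise $v$, following Vaughan \cite[Lemma 10.1]{Vau}. Each $v$ that occurs is squarefree and $y$-smooth, and satisfies $v\ge H/16>S_0$. Multiply its prime factors together in decreasing order, and stop as soon as the product exceeds $S_0$. Let $s$ be this product, let $p$ be the last prime used, and put $r=v/s$. Then
\begin{equation}\label{5.12}
S_0<s\le pS_0,\quad \text{$p$ is the least prime factor of $s$},\quad \text{and}\quad P^+(r)<p.
\end{equation}
Conversely, squarefree $y$-smooth numbers $r$ and $s$ satisfying \eqref{5.12} arise in this way from $v=rs$. Since $(r,s)=1$, one has $\chi(dv)=\chi(dr)\chi(ds)$. For each fixed prime $p\le y$, therefore, the arithmetic conditions on $r$ and on $s$ are independent of one another.

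Fix $p$, and divide the ranges of $r$ and $s$ into intervals $(R,2R]$ and $(S,2S]$ with $S_0\le S\le ES_0$. Owing to the support of $\Omega$, we may suppose that
\[
N/(8d)\le RS\le 4N/d\quad \text{and}\quad u\le 32RS.
\]
In particular, one has $R\ge 1$. With these restrictions in place, we use Mellin inversion to express $\Omega(x_1,x_2)$ as an integral of $x_1^{{\rm i}z_1}x_2^{{\rm i}z_2}$ against a measure of bounded total mass. This separates the variables $u$, $r$ and $s$ at the cost of a constant factor. The numerators $-kl$ form a set of at most $L$ non-zero integers, and they satisfy
\[
|kl|\le 8HNE^2/d^2=8EN^2/d^2\le 512E(RS)^2.
\]
Since $F(dl)\ll M$, we may apply Theorem \ref{theorem1.3} with $\Delta=512E$, and with $RS$ in place of $N$. There are at most $E$ choices for $p$, and $O(X^\eps)$ choices for $R$ and $S$. As $RS\le 4N$, we obtain
\[
\mathscr E(d,k,\xi)\ll X^\eps E^2MN^2\bigl( (L/S_0)^{1/2}+L^{7/8}(ES_0)^{13/16}N^{-3/8}\bigr) .
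\]
By \eqref{5.2} and the definition of $S_0$, the right hand side is $O(X^\eps MN^2E^{-2})$. Returning to \eqref{5.11}, and recalling that $N=HE$, we conclude that
\[
\mathscr E\ll 1+X^\eps MN^2E^{-2}\sum_{d\le 8E}H^2\cdot \frac Ed\cdot \frac{d}{HN}\ll X^\eps MN^2E^{-1}.
\]
Together with \eqref{5.6} and \eqref{5.10}, this establishes \eqref{5.4}, and with it the lemma.
\end{proof}

\section{The application to smooth numbers}
The saving in Lemma \ref{lemma5.2} is a power of $X$, and so a crude lower bound for the number of smooth integers is enough to finish the argument.

\begin{lemma}\label{lemma6.1}
Let $K\ge 3$ be fixed, let $X$ be large, and put $y=(\log X)^K$. Then whenever $X^{1/3}\le Z\le X$, the number of squarefree $y$-smooth integers in $(Z,2Z]$ is $\gg Z^{1-1/K}X^{-\eps}$.
\end{lemma}

\begin{proof}
Let $\mathscr P$ be the set of primes in $(y/2,y]$, so that $|\mathscr P|\ge y/(3\log y)$, and put $j=\lfloor \log Z/\log y\rfloor-2$. The product of any $j$ distinct primes from $\mathscr P$ is at most $Z/y^2$. Given such a product, adjoin further distinct primes from $\mathscr P$ until the resulting number $t$ first exceeds $Z/y^2$. Then $y\le Z/t<y^2$. Put $z=(Z/t)^{1/3}$. By the prime number theorem, the interval $(z,2^{1/3}z]$ contains three distinct primes, and these are smaller than $y/2$. On multiplying $t$ by them, we obtain a squarefree $y$-smooth integer $n\in (Z,2Z]$.

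Each $n$ arises from at most $\tau(n)\ll X^\eps$ of the initial products. The number of initial products is
\[
\binom{|\mathscr P|}{j}\ge \Bigl( \frac{|\mathscr P|}{j}\Bigr)^j\ge \bigl( \tfrac13 y^{1-1/K}\bigr)^j.
\]
Since $y^j\ge Z/y^3$ and $3^jy^3\ll X^\eps$, the lemma follows.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.2}]
We retain the notation of \S5, and put
\[
K=\max \{ 3/\eta,2/\delta\} \quad \text{and}\quad y=(\log X)^K.
\]
When $q_0$ is large enough, one has $y\le E$. Let $\mathscr M$ be the set of $y$-smooth integers in $(M,2M]$. Both $M$ and $N$ lie between $X^{1/3}$ and $X$, so Lemma \ref{lemma6.1} shows that $|\mathscr M|B\gg X^{1-1/K-\eps}$. By Cauchy's inequality and Lemma \ref{lemma5.2},
\[
\sum_{m\in \mathscr M}\sum_nb_nW(\alpha mn)=|\mathscr M|B+O(X^{1-\eta/2+\eps}).
\]
Since $1/K\le \eta/3$, the left hand side is $\gg X^{1-1/K-\eps}$.

Each non-zero summand here is at most $H$, and corresponds to a $y$-smooth integer $mn\in [X/2,8X]$ with $\|\alpha mn\|\le X^{-\theta}$. No integer arises more than $O(X^\eps)$ times. The number of such integers is consequently $\gg X^{1-\theta-1/K-\eps}$, and this exceeds $X^{1-\theta-\delta}$ when $q_0$ is sufficiently large.
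\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.1}]
Choose $\theta'$ with $\max \{ \theta,1/3\} <\theta'<9/25$, and let $K'$ be the number supplied by Theorem \ref{theorem1.2} for $\theta'$ and $\delta=1/2$. As $\alpha$ is irrational, the conditions \eqref{1.1} are met by arbitrarily large $q$. For each such $q$, with $X=q^{2/(1+\theta')}$, we obtain an integer $n\in [X/2,8X]$ satisfying $\|\alpha n\|\le X^{-\theta'}$ and $P^+(n)\le (\log X)^{K'}$. When $q$ is large, it follows that $\|\alpha n\|<n^{-\theta}$ and $P^+(n)\le (\log n)^{K'+1}$. These integers $n$ tend to infinity with $q$, and so the theorem holds with $K=K'+1$.
\end{proof}

\end{document}
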